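\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\U}[1]{\mathcal{U}_q(\mathfrak{gl}_{#1})}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sfc}{\mathsf{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{All Local Dualities of the Multi--species ASEP$(q,j)$ and $q$--TAZRP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper classifies the duality functions of the multi--species ASEP$(q,j)$ that hold bond by bond. With $n-1$ species on more than $n(n+1)/2$ sites, every such function is given by an explicit matrix product, and there is a nonnegative basis indexed by contingency tables. The bound does not depend on $q$, $j$, or the number of species in the dual process. It is optimal: for $j=1$ and $n\geq3$, every interval with between $3$ and $n(n+1)/2$ sites carries self--dualities that do not come from the quantum group.

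The classification extends to the infinite lattice and to the space--reversed process, and an analogous classification is proved for the multi--species $q$--TAZRP. The proofs use a quantum group $\U{L}$ that acts on the $L$ lattice sites.
\end{abstract}

\section{Introduction}

This paper determines the local duality functions of the multi--species ASEP$(q,j)$ and $q$--TAZRP. We start with the results that lead to the question.

Sch\"utz \cite{S} derived the self--duality of ASEP from its $\U{2}$ symmetry. Carinci, Giardin\`a, Redig and Sasamoto \cite{CGRS} made this into a general method and used it to build ASEP$(q,j)$, in which a site holds up to $2j$ particles. Kuan \cite{K} applied the method to $\U{n}$ and obtained a process with $n-1$ species. The main theorem of \cite{K} gives one self--duality function for this process, one duality with its space reversal, and, as $j\to\infty$, one duality for the multi--species $q$--TAZRP of \cite{T}. The case $j=1/2$ was also treated in \cite{BS}.

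Further dualities have been found since, by stochastic fusion \cite{K3} and from unitary symmetries. In particular, Franceschini, Kuan and Zhou \cite{FKZ} constructed a family of nested $q$--Krawtchouk dualities, which extends \cite{CFG} and has Kuan's function as a limit. The functions of \cite{K,FKZ} are \emph{local} in the sense of Chen, de Gier and Wheeler \cite{CGW}: the duality relation holds separately on each bond.

It is natural to ask for all local dualities. For some symmetric single--species processes, those of product form were classified in \cite{RS}. In the present setting the answer follows from known algebra in two cases. For $j=1/2$ it is Jimbo's Schur--Weyl duality \cite{J}, whose relation to Markov duality is discussed in \cite{K4}. For a single species it follows from the theorem of Lehrer and Zhang \cite{LZ} that $R$--matrices generate the centralizer of $\mathcal U_q(\mathfrak{sl}_2)$ on tensor powers of a simple module. For several species and $j\geq1$ the corresponding algebraic statement is false in general. Cramp\'e and Poulain d'Andecy \cite{CP} point this out and propose the study of the subalgebra that the $R$--matrices do generate. Millson and Toledano Laredo \cite{MTL} found an obstruction coming from the Chevalley involution.

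We show that the failure is confined to short intervals. On more than $n(n+1)/2$ sites every local duality is a matrix product over a twisted algebra of quantum matrices. The number $n(n+1)/2$ has a simple meaning: it counts the states of one site when $j=1$. On intervals up to that length one can antisymmetrize over the sites, and this produces dualities of a different kind. We also show that locality is a weak requirement. It follows as soon as the duality survives a change in the speed of the first bond.

Section \ref{Desc} contains the definitions and the results. Section \ref{Rep} translates the problem into representation theory, and Section \ref{Constr} constructs the duality functions. Section \ref{Compl} proves that the list is complete and that the bound is optimal. Section \ref{TAZ} treats the $q$--TAZRP.

\section{Description of Model and Statement of Results}\label{Desc}

Fix $q\in(0,1]$, and write $\tau=q^2$ and $k=2j$. Set
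$$
\{r\}=1+\tau+\dots+\tau^{r-1},\qquad [r]=q^{1-r}\{r\},\qquad [r]!=[1]\cdots[r].
$$
A configuration on $\{1,\dots,L\}$ is an array $\eta=(\eta^x_a)$ of nonnegative integers, with $1\leq a\leq n$ and $\sum_a\eta^x_a=k$ for each site $x$. Here $\eta^x_a$ counts particles of class $a$, and class $n$ represents holes. The \emph{content} of $\eta$ is the vector $M$ with $M_a=\sum_x\eta^x_a$. We write $\eta^x_{<a}=\sum_{b<a}\eta^x_b$, and similarly $\eta^x_{>a}$.

\begin{definition}[\cite{K}]
The multi--species ASEP$(q,j)$ has generator $\sum_{x=1}^{L-1}\cL_x$, where
\begin{equation}\label{gen}
\cL_xf(\eta)=\sum_{a\neq b}q^{\operatorname{sgn}(a-b)}\,\tau^{\eta^x_{<a}}\{\eta^x_a\}\;\tau^{\eta^{x+1}_{>b}}\{\eta^{x+1}_b\}\,\big(f(\eta')-f(\eta)\big)
\end{equation}
and $\eta'$ results from exchanging a class $a$ particle at $x$ with a class $b$ particle at $x+1$.
\end{definition}

The same formula with site--dependent capacities $\sum_a\eta^x_a=\theta_x$ defines the ASEP$(q,\boldsymbol\theta)$ of \cite{FKZ}.

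Let $\eta$ have $n$ classes and let $\xi$ have $m$ classes, with the same capacities. By symmetry we may assume $2\leq n\leq m$. A superscript on an operator shows the variable on which it acts.

\begin{definition}
A function $D(\eta,\xi)$ is a duality for the bond speeds $c_1,\dots,c_{L-1}>0$ if $\sum_xc_x\cL_x^\eta D=\sum_xc_x\cL_x^\xi D$. It is a \emph{local duality} if $\cL_x^\eta D=\cL_x^\xi D$ for every $x$.
\end{definition}

Contents are conserved, so each pair of contents $M,M'$ can be considered separately.

Let $\cA$ be the algebra with generators $t_{ab}$, for $1\leq a\leq n$ and $1\leq b\leq m$, and relations
\begin{equation}\label{rel}
\begin{aligned}
t_{a'b'}t_{ab}&=\tau\, t_{ab}t_{a'b'}+(1-\tau)\,t_{ab'}t_{a'b}&&\text{if } a<a',\ b<b',\\
t_{a'b'}t_{ab}&=t_{ab}t_{a'b'}&&\text{if }(a-a')(b-b')\leq0 .
\end{aligned}
\end{equation}
This is a twisted form of the quantum matrix algebra of \cite{FRT}. For an $n\times m$ table $A$ of nonnegative integers, let $t^A=\prod t_{ab}^{A_{ab}}$, with the factors in lexicographic order. We will see that the $t^A$ form a basis of $\cA$.

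For $\mu\in\Z^n_{\geq0}$, let $\pi_\mu$ be the probability measure on words $u$ having $\mu_a$ letters $a$ that is proportional to $\tau^{\#\{i<i'\,:\,u_i<u_{i'}\}}$. If $|\mu|=|\nu|=r$, put
$$
T(\mu,\nu)=\sum_{u,v}\pi_\mu(u)\pi_\nu(v)\;t_{u_1v_1}\cdots t_{u_rv_r}.
$$
For a linear functional $\varphi$ on $\cA$, define
\begin{equation}\label{Dphi}
D_\varphi(\eta,\xi)=\varphi\big(T(\eta^1,\xi^1)\,T(\eta^2,\xi^2)\cdots T(\eta^L,\xi^L)\big).
\end{equation}
Write $D_A$ for $D_\varphi$ when $\varphi$ extracts the coefficient of $t^A$.

\begin{theorem}\label{main}
(a) Every $D_\varphi$ is a local duality. This holds also for site--dependent capacities.

(b) If $L>n(n+1)/2$, then every local duality is some $D_\varphi$. The local dualities on contents $M,M'$ have the basis $\{D_A\}$, where $A$ runs over the tables with row sums $M$ and column sums $M'$.

(c) Let $n\geq3$. There are local dualities not of the form $D_\varphi$ if $j=1$ and $3\leq L\leq n(n+1)/2$, and also if $j\geq1$ and $3\leq L\leq 2n$.

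(d) If $D$ is a duality for some bond speeds, and remains one when $c_1$ alone is changed, then $D$ is local.
\end{theorem}

On $\Z$ we consider configurations with finitely many particles other than holes.

\begin{corollary}\label{cor}
(a) On $\Z$, fix the particle numbers $M_1,\dots,M_{n-1}$ and $M'_1,\dots,M'_{m-1}$. Restriction to any sufficiently long interval is a bijection from the local dualities on $\Z$ onto the functions $D_\varphi$. The dimension of this space is the number of $(n-1)\times(m-1)$ tables with row sums at most $M_a$ and column sums at most $M'_b$.

(b) If $L>n(n+1)/2$, the local dualities between the space--reversed process $\eta$ and the process $\xi$ are exactly the functions $D_\varphi(\bar\eta,\xi)$, where $\bar\eta^x_a=\eta^x_{n+1-a}$.
\end{corollary}

In the multi--species $q$--TAZRP there are no holes and no capacities. A particle of species $b\leq m-1$ jumps from $x$ to $x+1$ at rate $r_b(\xi^x)$, where $r_b(\nu)=\tau^{\nu_{<b}}\{\nu_b\}$. In the space--reversed process, a particle of species $a\leq n-1$ jumps from $x$ to $x-1$ at rate $r_a(\eta^x)$. Let $\mathcal T$ be the algebra generated by mutually commuting $\sx_1,\dots,\sx_{n-1}$ and mutually commuting $\sy_1,\dots,\sy_{m-1}$, subject to
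\begin{equation}\label{Trel}
\sx_a\sfc_{a'b}=\tau\,\sfc_{a'b}\sx_a\quad(a\leq a'),\qquad
\sfc_{ab'}\sy_b=\tau\,\sy_b\sfc_{ab'}\quad(b\leq b'),\qquad\text{where }\sfc_{ab}=\sx_a\sy_b-\sy_b\sx_a .
\end{equation}

\begin{theorem}\label{tazrp}
Let $q<1$. On $\Z$, the local dualities between the space--reversed $q$--TAZRP $\eta$ and the $q$--TAZRP $\xi$ are exactly the functions
$$
D(\eta,\xi)=\varphi\Big(\prod_{x\in\Z}\sx^{\eta^x}\sy^{\xi^x}\Big),
$$
where $\varphi$ is a linear functional on $\mathcal T$ and the product is ordered from left to right. For fixed particle numbers, the dimension is the same as in Corollary \ref{cor}(a).
\end{theorem}

\textbf{Remarks.} Reordering by \eqref{rel} only takes convex combinations, so $D_A\geq0$ and $\sum_AD_A=1$. For $n=m=2$ and $j=1/2$, the sum of the $D_A$ with $A_{21}=0$ is Sch\"utz's duality, up to a conserved factor. The $q$--TAZRP duality of \cite{K} comes from the quotient of $\mathcal T$ in which $\sx_a\sy_b=\tau\sy_b\sx_a$ for $a+b\leq n$ and all other generators commute.

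For $m=n$, the method of \cite{CGRS,K} turns each element of the image of $\U n$ into a local self--duality. These span a space of dimension $\sum_\lambda(\dim S_\lambda\C^n)^2$, summed over partitions of $kL$, and this is the total number of tables. So by (b) the method gives every local self--duality when $L>n(n+1)/2$. Equivalently, the two--site Hamiltonians then generate the centralizer of $\U n$. By (c), both statements can fail on shorter intervals.

The extra dualities are easy to see when $q=j=1$. If $\mu_1,\dots,\mu_L$ are distinct one--site states, then $f(\eta)=\det(1_{\eta^x=\mu_i})_{x,i}$ satisfies $\cL_xf=-4f$ for all $x$. Hence $f(\eta)f(\xi)$ is a local self--duality.

Parts (b) and (c) give the exact threshold for $j=1$ and all $n\geq3$, and for $n=3$ and all $j\geq1$. For $j\geq3/2$ and $n\geq4$, the range $2n<L\leq n(n+1)/2$ is not decided here. Nor do we classify non--local dualities, such as those obtained by applying the generator to a local one.

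\section{From Representation Theory to Local Duality}\label{Rep}

\subsection{A quantum group acting on the sites}

Let $X_M$ be the space of functions of arrays $\eta$ with content $M$, with no condition on the site totals. Let $X_M[\theta]$ consist of the functions supported on site totals $\theta=(\theta_1,\dots,\theta_L)$. Define
\begin{equation}\label{EF}
\begin{aligned}
E_xf(\eta)&=\sum_aq^{\eta^x_{<a}-\eta^x_{>a}}[\eta^x_a]\,f(\eta^{a:\,x\to x+1}),\\
F_xf(\eta)&=\sum_aq^{\eta^{x+1}_{>a}-\eta^{x+1}_{<a}}[\eta^{x+1}_a]\,f(\eta^{a:\,x+1\to x}),
\end{aligned}
\end{equation}
where the superscript means that one class $a$ particle is moved. Let $V_\lambda$ be the simple $\U L$--module with highest weight $\lambda$, and let $K_{\lambda M}$ be the Kostka numbers. The next lemma is a stochastic form of quantum Howe duality (see \cite{TL}).

\begin{lemma}\label{howe}
The operators \eqref{EF} make $X_M$ a $\U L$--module with weight spaces $X_M[\theta]$. It is isomorphic to $\bigoplus_\lambda V_\lambda^{\oplus K_{\lambda M}}$, summed over partitions with at most $\min(n,L)$ parts. On $X_M[\theta]$,
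\begin{equation}\label{EFgen}
E_xF_x=q^{2-\theta_x-\theta_{x+1}}\cL_x+[\theta_x][\theta_{x+1}+1].
\end{equation}
\end{lemma}

\begin{proof}
For one class, \eqref{EF} is the symmetric power $\mathrm{Sym}^{M_1}$ of the vector representation. In general, let
$$
\gamma(\eta)=\tfrac12\sum_{x<y}\sum_{a<b}(\eta^x_a\eta^y_b-\eta^x_b\eta^y_a).
$$
Moving a class $a$ particle from $x$ to $x+1$ adds $\frac12(\eta^x_{<a}+\eta^{x+1}_{<a}-\eta^x_{>a}-\eta^{x+1}_{>a})$ to $\gamma$. Conjugation by $q^\gamma$ therefore turns \eqref{EF} into the action on $\bigotimes_a\mathrm{Sym}^{M_a}$ given by the coproduct $G\mapsto G\otimes K_x^{-1/2}+K_x^{1/2}\otimes G$, for $G=E_x,F_x$. Pieri's rule gives the decomposition.

In $E_xF_xf(\eta)$ a particle $a$ moves right and then a particle $b$ moves left. For $a\neq b$ the weight is
$$
q^{1-\theta_x-\theta_{x+1}}\,\tau^{\eta^x_{<a}}\{\eta^x_a\}\,\tau^{\eta^{x+1}_{>b}+1_{a>b}}\{\eta^{x+1}_b\},
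$$
which matches \eqref{gen}. The sum of all the weights, including $a=b$, is $[\theta_x][\theta_{x+1}+1]$.
\end{proof}

\subsection{Gelfand--Tsetlin bases}

Highest weights of $\U R$ are nonincreasing vectors in $\Z^R$. Subtracting a constant from all coordinates does not change the action of $E_x$ and $F_x$. Write $\mu\prec\lambda$ if $\lambda_1\geq\mu_1\geq\lambda_2\geq\dots\geq\mu_{R-1}\geq\lambda_R$. A \emph{pattern} is a sequence of rows $\lambda^{(1)}\prec\dots\prec\lambda^{(R)}=\lambda$.

We use the following standard facts \cite[Section 7.3]{KS}. The module $V_\lambda$ has an orthonormal basis indexed by patterns, adapted to the subalgebras $\U r$. The $r$th coordinate of the weight of a pattern is $|\lambda^{(r)}|-|\lambda^{(r-1)}|$. The matrix of $F_r$ is the transpose of that of $E_r$. Finally, $E_r$ sends a pattern to a combination, with strictly positive coefficients, of all the patterns obtained by adding $1$ to an entry of row $r$.

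Put $h_x=F_xE_x$. From now on \emph{module} means a module over the algebra generated by the $h_x$, unless a quantum group is named. The $h_x$ are self--adjoint, so the orthogonal complement of a submodule is a submodule. If two patterns differ only in row $r$, and there by $e_a-e_b$, then the entry of $h_r$ between them is positive, because their entrywise maximum is a pattern.

On a weight space with $\theta_x=\theta_{x+1}$ we have $h_x=E_xF_x$. Its eigenvalues there have the form $[\ell][\ell+1]$ with $\ell\in\Z_{\geq0}$, and we call $\ell$ the \emph{spin}. For a nonincreasing triple $\rho$, set
$$
I(\rho)=\{\ell\in\Z:\ |\rho_2|\leq\ell\leq\min(\rho_1,-\rho_3)\}.
$$

\begin{lemma}\label{three}
Let $\nu\in\Z^{R-2}$ be obtained from $\lambda\in\Z^R$ by replacing three consecutive entries $\rho$ by their sum $s$, where $\rho_1\geq s\geq\rho_3$. On the patterns with $\lambda^{(R-2)}=\nu$ and $|\lambda^{(R-1)}|=|\lambda|$, the set of spins of $h_{R-1}$ is $I(\rho)$.
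\end{lemma}

\begin{proof}
Fix all rows except row $R-1$. Interlacing determines all but two entries of that row. These two range over $[\max(\rho_2,s),\rho_1]$ and $[\rho_3,\min(\rho_2,s)]$. So the patterns span a $\mathcal U_q(\mathfrak{sl}_2)$--module with the character of a tensor product of two simple modules. Their highest weights are $-\rho_2-\rho_3$ and $\rho_2-\rho_3$ if $s\geq\rho_2$, and $\rho_1-\rho_2$ and $\rho_1+\rho_2$ otherwise. Apply the Clebsch--Gordan rule.
\end{proof}

For $|\lambda|=0$, let $Z_\lambda$ be the zero weight space of $V_\lambda$, and put $\lambda^*=(-\lambda_R,\dots,-\lambda_1)$. The Chevalley involution $E_x\leftrightarrow F_x$ gives a linear isomorphism $\Theta:V_\lambda\to V_{\lambda^*}$ exchanging $E_x$ and $F_x$. As observed in \cite{MTL}, it restricts to a module isomorphism $Z_\lambda\to Z_{\lambda^*}$, and it takes the $\U r$--isotypic component of type $\mu$ to that of type $\mu^*$.

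For $R=3$, the space $Z_\rho$ has one basis vector for each $\ell\in I(\rho)$, with middle row $(\ell,-\ell)$. The operator $h_1$ is diagonal with spin $\ell$. The operator $h_2$ is tridiagonal with nonzero off--diagonal entries, and by Lemma \ref{three} it has the same spins. So $Z_\rho$ is simple. Restricting to three consecutive sites gives:
\begin{equation}\label{samespins}
\text{on any submodule of any $Z_\lambda$, all the $h_x$ have the same set of spins.}
\end{equation}

\subsection{Dualities as homomorphisms}

For a partition $\lambda$ of $kL$ with at most $L$ parts, let $\lambda^\circ=(\lambda_1-k,\dots,\lambda_L-k)$. By Lemma \ref{howe},
$$
X_M[k,\dots,k]\cong\bigoplus_\lambda Z_{\lambda^\circ}^{\oplus K_{\lambda M}},
$$
and each $Z_{\lambda^\circ}$ is nonzero. The pattern bases give a symmetric bilinear form on $X_{M'}$ for which $F_x$ is the transpose of $E_x$. Use it to identify $X_M\otimes X_{M'}$ with $\mathrm{Hom}(X_{M'},X_M)$. By \eqref{EFgen}, local dualities become module homomorphisms:
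\begin{equation}\label{hom}
\{\text{local dualities on contents }M,M'\}\cong\bigoplus_{\lambda,\kappa}\mathrm{Hom}(Z_{\kappa^\circ},Z_{\lambda^\circ})^{\oplus K_{\lambda M}K_{\kappa M'}}.
\end{equation}
Call a local duality \emph{standard} if it is the restriction of a $\U L$--homomorphism. This means that its blocks in \eqref{hom} vanish for $\kappa\neq\lambda$ and are scalar for $\kappa=\lambda$.

\begin{proof}[Proof of Theorem \ref{main}(d)]
The linear map corresponding to $D$ intertwines $h_1$ and $\sum_yc_yh_y$. Suppose it intertwines $h_1,\dots,h_x$. Then it intertwines $[h_x,\sum_{y>x}c_yh_y]=c_{x+1}[h_x,h_{x+1}]$.

Decompose its source and target into spaces $Z_\rho$ for the sites $x,x+1,x+2$. Each $Z_\rho$ is already simple under $h_x$ and $[h_x,h_{x+1}]$. The spectrum $I(\rho)$ of $h_x$ determines $\rho$ up to $\rho\mapsto\rho^*$. By Schur's lemma, each block of the map is therefore a multiple of the identity or of $\Theta$. Both intertwine $h_{x+1}$, and the claim follows by induction on $x$.
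\end{proof}

\section{Construction of the Duality Functions}\label{Constr}

Let $\cA_{M,M'}$ be the span of the monomials whose first indices have content $M$ and whose second indices have content $M'$. The next proposition contains Theorem \ref{main}(a). The averaging in its proof is the stochastic fusion of \cite{K3}.

\begin{proposition}\label{constr}
Each $D_\varphi$ is a local duality, for any capacities. For constant capacity $k$, the $D_\varphi$ are exactly the standard dualities. The monomials $t^A$ are a basis of $\cA$, and $\varphi\mapsto D_\varphi$ is injective on $\cA_{M,M'}^*$ when $|M|=kL$ and $L\geq n$.
\end{proposition}

\begin{proof}
Let $N=|M|=|M'|$. For words $u,v$ of length $N$, put $\Phi(u,v)=\varphi(t_{u_1v_1}\cdots t_{u_Nv_N})$. Let $\mathcal G_i$ be the generator \eqref{gen} with capacity one, acting on positions $i,i+1$. The equations $\mathcal G_i^u\Phi=\mathcal G_i^v\Phi$ say exactly that $\Phi$ respects \eqref{rel}. Indeed, for $a<a'$ and $b<b'$, the letter pairs $(aa',bb)$, $(aa,bb')$ and $(aa',bb')$ give the commutation relations. The pair $(aa',b'b)$ gives the first relation, and the other pairs give nothing new.

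Cut the positions into consecutive blocks of lengths $\theta_1,\dots,\theta_L$. Let $P_\theta$ be the operator that resamples each block from the measure $\pi$ with the same content. Since $\pi$ is reversible, $P_\theta=\lim_{s\to\infty}\exp(s\sum_i\mathcal G_i)$, summed over bonds inside blocks. Hence $P^u_\theta\Phi=P^v_\theta\Phi$. The function \eqref{Dphi} for capacities $\theta$ is therefore
$$
D^\theta=P_\theta^uP_\theta^v\Phi=P^u_\theta\Phi=P^v_\theta\Phi,
$$
where $u,v$ are any words with block contents $\eta,\xi$.

Under $\pi_\mu$ the last letter is $a$ with probability $\tau^{\mu_{<a}}\{\mu_a\}/\{|\mu|\}$, and the first letter is $a$ with probability $\tau^{\mu_{>a}}\{\mu_a\}/\{|\mu|\}$. So $E_x$ is $[\theta_x]$ times the operation of sampling the word at $x$ and passing its last letter to $x+1$. There is a similar description of $F_x$. Let $\theta'=\theta-e_x+e_{x+1}$. For $\eta$ with site totals $\theta$ and $\xi$ with site totals $\theta'$, we get
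$$
E^\eta_xD^{\theta'}=[\theta_x]\,P^u_\theta P^v_{\theta'}\Phi,\qquad
F^\xi_xD^{\theta}=[\theta_{x+1}+1]\,P^v_{\theta'}P^u_\theta\Phi .
$$
Thus $\hat D_\varphi=\sum_\theta\big(\prod_y[\theta_y]!\big)D^\theta$ satisfies $E_x^\eta\hat D_\varphi=F_x^\xi\hat D_\varphi$. By symmetry, $F_x^\eta\hat D_\varphi=E_x^\xi\hat D_\varphi$. So $\hat D_\varphi$ corresponds to a $\U L$--homomorphism, and by \eqref{EFgen} each $D^\theta$ is a local duality.

Now take $N$ sites. A $\U N$--homomorphism $X_{M'}\to X_M$ is determined by its restriction to the weight $(1,\dots,1)$, which occurs in every summand. This restriction is a local duality with capacity one, so it equals $\Phi$ for a unique $\varphi\in\cA^*_{M,M'}$. Hence $\varphi\mapsto\hat D_\varphi$ is a bijection onto the $\U N$--homomorphisms, and
$$
\dim\cA_{M,M'}=\sum_\lambda K_{\lambda M}K_{\lambda M'}.
$$
By the RSK correspondence this is the number of tables with margins $M,M'$. The $t^A$ span by \eqref{rel}, so they are a basis.

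For $L\leq N$, keep only the weights supported on the first $L$ sites. This replaces $V_\lambda$ by the simple $\U L$--module with highest weight $\lambda$, or by zero if $\lambda$ has more than $L$ parts. So every $\U L$--homomorphism is some $\hat D_\varphi$. If $L\geq n$ no summand of $X_M$ is lost, and injectivity follows because each $Z_{\lambda^\circ}$ is nonzero.
\end{proof}

\section{Completeness and Exceptional Dualities}\label{Compl}

The proof of Theorem \ref{main}(b) has two steps. On a long interval, every submodule contains a vector of the maximal spin $k$ on the first bond. On such vectors the first two sites act as a single site of capacity $2k$, and this removes the symmetry $\Theta$.

\subsection{Reaching the maximal spin}

On configurations with capacity $k$ the spins are at most $k$, and $F_x^k$ kills exactly the spins below $k$.

\begin{lemma}\label{low}
Let $N$ be a nonzero module of functions of configurations with $n$ classes and capacity $k$ on $L$ sites. If $F_x^kN=0$ for all $x$, then $L\leq n(n+1)/2$.
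\end{lemma}

\begin{proof}
Use induction on $n$. For $n=0$ there is a configuration only if $L=0$.

Call $(\eta^1_1,\dots,\eta^L_1)$ the \emph{profile} of $\eta$. Among the profiles occurring in supports of elements of $N$, choose $c$ to maximize $\sum_x(L-x)c_x$. Take $f\in N$ whose restriction $g$ to the profile $c$ is nonzero. Regard $g$ as a function of the classes $2,\dots,n$. It has weight $(k-c_1,\dots,k-c_L)$ for the operators $E'_x,F'_x$ built from those classes.

Suppose $c_{x+1}>0$. By maximality, $h_xf$ vanishes on the profile $c+e_x-e_{x+1}$, and only $g$ contributes to it there. By \eqref{EF} this contribution is a nonzero multiple of $F'_xg$. Thus
\begin{equation}\label{sing}
F'_xg=0\quad\text{whenever }c_{x+1}>0 .
\end{equation}
Since $F'_x$ is injective on weights $\theta$ with $\theta_x>\theta_{x+1}$, it follows that $c_x\geq c_{x+1}$. So $c_1\geq\dots\geq c_r>0=c_{r+1}=\dots=c_L$ for some $r$.

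By \eqref{sing}, $g$ is a lowest weight vector for $\U r$. By Lemma \ref{howe} for $n-1$ classes, at most $n-1$ of the numbers $k-c_1,\dots,k-c_r$ are nonzero. If $r>n$, then $c_1=c_2=k$. In that case $F_1^kf$ is nonzero on the profile $(0,2k,c_3,\dots,c_L)$, since only $g$ contributes there. This is excluded, so $r\leq n$.

Freeze the first $r$ sites as in a configuration where $g\neq0$. Restrict the elements of $N$ to configurations of the other $L-r$ sites that contain no class $1$ particle. This gives a nonzero module satisfying the hypothesis with $n-1$ classes. Hence $L\leq n+n(n-1)/2$.
\end{proof}

\subsection{One site of larger capacity}

For $\lambda\in\Z^R$ nonincreasing with $|\lambda|=k$, let $Y_\lambda$ be the weight space $V_\lambda[k,0,\dots,0]$. It is spanned by the patterns all of whose rows sum to $k$, and it is nonzero exactly when $\lambda_1\geq k$. If $\lambda_1=k$, then every row begins with $k$, so $E_1$ and $h_1$ vanish on $Y_\lambda$.

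\begin{proposition}\label{Y}
Let $R\geq2$ and $\lambda_1>k$. Then $Y_\lambda$ is simple, $h_1\neq0$ on it, and it is not isomorphic to a submodule of $Y_\kappa$ for any $\kappa\neq\lambda$.
\end{proposition}

\begin{proof}
For $R=2$ and $\lambda=(k+t,-t)$, the space is a line on which $h_1=[t][k+t+1]$. This is strictly increasing in $t\geq0$, which settles the case $R=2$.

Let $R\geq3$ and use induction. Under $h_1,\dots,h_{R-2}$,
$$
Y_\lambda=Y^{\partial}\oplus\bigoplus_{\mu\in S(\lambda)}Y_\mu,\qquad S(\lambda)=\{\mu\prec\lambda:\ |\mu|=k,\ \mu_1>k\},
$$
where $Y^\partial$ is spanned by the patterns whose row $R-1$ begins with $k$. By induction, every submodule of $Y_\lambda$ is the sum of some of the $Y_\mu$ and a subspace of $Y^\partial$. We will often use that a nonincreasing vector with sum $k$ and first entry greater than $k$ has all its proper tail sums negative.

Let $s$ be the last index with $\lambda_s>0$. The vector
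\begin{equation}\label{mumax}
\hat\mu=(\lambda_1,\dots,\lambda_{s-1},\ \lambda_s+\lambda_{s+1},\ \lambda_{s+2},\dots,\lambda_R)
\end{equation}
lies in $S(\lambda)$ and is its lexicographically largest element. In particular $S(\lambda)$ is nonempty, so $h_1\neq0$.

\medskip
\emph{Step 1: a submodule contains all of the $Y_\mu$ or none.} The set $S(\lambda)$ consists of the integer points of a box with a given coordinate sum, so it is connected by moves $e_a-e_b$. Let $\mu,\mu'\in S(\lambda)$ differ by such a move. It suffices to find $\nu\prec\mu,\mu'$ with $|\nu|=k$ and $\nu_1\geq k$, for then $h_{R-1}$ has a positive entry between $Y_\mu$ and $Y_{\mu'}$.

Let $\mu^-$ and $\mu^+$ be the entrywise minimum and maximum of $\mu,\mu'$. Their sums are $k-1$ and $k+1$. We need $\mu^+_{i+1}\leq\nu_i\leq\mu^-_i$ and $\nu_1\geq k$. These intervals are nonempty, since $\mu^+_{i+1}\leq\lambda_{i+1}\leq\mu^-_i$ and $\mu^-_1>k$. Their upper ends sum to $k-1-\mu^-_{R-1}\geq k$. Their lower ends sum to $k+1-\mu^+_1\leq k$ if $\mu_2^+\geq k$, and otherwise to $k+\sum_{i\geq3}\mu_i^+\leq k$. So $\nu$ exists.

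\medskip
\emph{Step 2: $Y^\partial$ contains no nonzero submodule.} Let $N\subset Y^\partial$ be a submodule. Then $E_1N=0$. Suppose $E_1\cdots E_rN=0$ with $r\leq R-2$. For $v\in N$,
$$
F_{r+1}E_1\cdots E_{r+1}v=E_1\cdots E_r\,h_{r+1}v=0 .
$$
The vector $E_1\cdots E_{r+1}v$ has weight $(k+1)e_1-e_{r+2}$, on which $F_{r+1}$ is injective, so it vanishes. By induction $E_1\cdots E_{R-1}N=0$.

Now apply $E_1\cdots E_{R-1}$ to a pattern in $Y^\partial$. Row $1$ becomes $k+1$, so each factor must raise the first entry of its row. This is allowed because $\lambda_1>k$. So the operator sends distinct patterns of $Y^\partial$ to positive multiples of distinct patterns, and $N=0$.

By Step 1, either a submodule or its orthogonal complement lies in $Y^\partial$. By Step 2, $Y_\lambda$ is simple.

\medskip
\emph{Step 3: the module determines $\lambda$.} Suppose $Y_\lambda$ embeds in $Y_\kappa$. Then $h_1\neq0$ on $Y_\kappa$, so $\kappa_1>k$. Hence $Y_\kappa$ is simple and $Y_\lambda\cong Y_\kappa$. By induction $S(\lambda)=S(\kappa)$, so $\lambda$ and $\kappa$ have the same $\hat\mu$.

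Let $\sigma\leq R-2$ be the last index with $\hat\mu_\sigma>0$, and write $(\hat\mu_\sigma,\hat\mu_{\sigma+1})=(a,-b)$. By \eqref{mumax}, each of $\lambda$ and $\kappa$ arises from $\hat\mu$ by replacing this pair with a triple of one of the forms
$$
\rho=(a+t,\,-t,\,-b)\qquad\text{or}\qquad\rho=(a,\,t,\,-b-t),\qquad t\geq0 .
$$
Let $\nu$ arise from $\hat\mu$ by replacing the pair with $a-b$. Consider the span of the patterns with row $R-2$ equal to $\nu$. If $R=3$, this is the whole module. If $R\geq4$, then $\nu_1>k$, and by induction it is the $Y_\nu$--isotypic component under $h_1,\dots,h_{R-3}$. In both cases the isomorphism preserves it. By Lemma \ref{three}, $\lambda$ and $\kappa$ have the same set $I(\rho)$, and hence the same $t$.

Suppose $\lambda\neq\kappa$. Then $t\geq1$ and the two forms differ. The largest spins give $\min(a+t,b)=\min(a,b+t)$, so $a=b$. After exchanging names if necessary,
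$$
\lambda=(\dots,a+t,\,-t,\,-a,\dots),\qquad\kappa=(\dots,a,\,t,\,-a-t,\dots).
$$
The triple sums to zero. Since $|\lambda|=k>0$, there is an entry before it, so $\sigma\geq2$. Since $\lambda_1>k$, there is also an entry after it, namely $z=\hat\mu_{\sigma+2}\leq-a-t$. If $z=-a-t$, then $\hat\mu-e_\sigma+e_{\sigma+2}$ lies in $S(\lambda)$ but not in $S(\kappa)$. If $z<-a-t$, then $\hat\mu-e_{\sigma+1}+e_{\sigma+2}$ lies in $S(\kappa)$ but not in $S(\lambda)$. Both are contradictions.
\end{proof}

\subsection{Long intervals}

Let $\lambda$ be a partition of $kL$ with at most $L$ parts, where $L\geq3$. Let $p$ be the projection of $Z_{\lambda^\circ}$ onto spin $k$ for the first bond. It is a polynomial in $h_1$. The map $E_1^k$ identifies $V_\lambda[0,2k,k,\dots,k]$ with $pZ_{\lambda^\circ}$. The vectors of $V_\lambda$ with $\theta_1=0$ form the simple $\U{L-1}$--module of highest weight $(\lambda_1,\dots,\lambda_{L-1})$ if $\lambda_L=0$, and they vanish otherwise. So when $\lambda_L=0$,
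\begin{equation}\label{pZ}
pZ_{\lambda^\circ}\cong Y_{\bar\lambda},\qquad\bar\lambda=(\lambda_1-k,\dots,\lambda_{L-1}-k).
\end{equation}

This identification takes $h_x$ to $h_{x-1}$ for $x\geq3$. On the weight $(0,2k,k,\dots,k)$ we also have
$$
F_1^k\,E_2F_2\,E_1^k=E_2\,F_1^kE_1^k\,F_2 .
$$
The operator $F_1^kE_1^k$ is a nonzero scalar on each of the weights $(0,2k,k,\dots)$ and $(0,2k-1,k+1,\dots)$, because these consist of lowest weight vectors for $F_1$. Hence \eqref{pZ} takes $ph_2p$ to a nonconstant affine function of $h_1$, with coefficients independent of $\lambda$. It follows that submodules of $Z_{\lambda^\circ}$ and homomorphisms between such spaces induce submodules of $Y_{\bar\lambda}$ and homomorphisms between those.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\lambda$ have at most $n$ parts. Since $L>n(n+1)/2$, we have $\lambda_L=0$. Also $\lambda_1\geq kL/n>2k$, except when $n=2$, $L=4$ and $\lambda=(2k,2k,0,0)$. Outside this case, Proposition \ref{Y} shows that $Y_{\bar\lambda}$ is simple and embeds in no other $Y_{\bar\kappa}$.

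The same conclusion holds in the remaining case. There $\bar\lambda=(k,k,-k)$, and $Y_{\bar\lambda}$ is a line on which $h_1=0$ and $h_2$ has spin $k$. If it embeds in $Y_{\bar\kappa}$, then $\bar\kappa_1=k$ by Proposition \ref{Y}. So $\bar\kappa=(k,\ell,-\ell)$, and $h_2$ has spin $\ell$ on $Y_{\bar\kappa}$ by Lemma \ref{three}. Thus $\ell=k$.

Let $N$ be a nonzero submodule of $Z_{\lambda^\circ}$. The module $Z_{\lambda^\circ}$ occurs among functions of $n$ classes, so Lemma \ref{low} and \eqref{samespins} give $pN\neq0$. By simplicity of $Y_{\bar\lambda}$, we get $pZ_{\lambda^\circ}=pN\subset N$. This cannot hold for both $N$ and $N^\perp$, so $Z_{\lambda^\circ}$ is simple.

Let $\kappa$ be any partition of $kL$ with at most $L$ parts, and suppose $\mathrm{Hom}(Z_{\kappa^\circ},Z_{\lambda^\circ})\neq0$. Then $Z_{\lambda^\circ}$ embeds in $Z_{\kappa^\circ}$. Hence $\kappa_L=0$ and $Y_{\bar\lambda}$ embeds in $Y_{\bar\kappa}$, so $\kappa=\lambda$. By \eqref{hom} and Schur's lemma every local duality is standard. Proposition \ref{constr} finishes the proof.
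\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) A function on $\Z$ is a local duality exactly when its restriction to every finite interval is one. Adding an empty site at either end of an interval multiplies the product in \eqref{Dphi} by $t_{nm}^k$ on that side.

Once the interval is long enough, this multiplication is a bijection between the corresponding spaces $\cA_{M,M'}$. Indeed, every table for the longer interval has $A_{nm}\geq k$, and $t^A$ ends with $t_{nm}^{A_{nm}}$. For the left side, use the monomials in the opposite order, which span by \eqref{rel} and so also form a basis. By Theorem \ref{main}(b), the restriction maps between long intervals are therefore bijections. Finally, a table is determined by its margins and its upper left $(n-1)\times(m-1)$ block.

(b) By \eqref{gen}, the substitution $\eta\mapsto\bar\eta$ turns each $\cL_x$ into its space reversal. This is the charge--parity symmetry of \cite{K}.
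\end{proof}

\subsection{Short intervals}

\begin{proof}[Proof of Theorem \ref{main}(c) for $j\geq1$ and $3\leq L\leq2n$]
By \eqref{hom}, it suffices to find a non--standard homomorphism between modules $Z_{\lambda^\circ}$ whose partitions have at most $n$ parts.

For $L=3$, take $\lambda^\circ=(k-1,1,-k)$. Its dual $(k,-1,1-k)$ is a different weight that also comes from a partition, so $\Theta$ is such a homomorphism.

For $L=4$, take $\lambda^\circ=(k,1,-1,-k)$. For $L\geq5$, take $\lambda^\circ=(k,\dots,k,-k,\dots,-k)$ with $\lfloor L/2\rfloor$ entries of each sign, and a zero in the middle if $L$ is odd. These weights are self--dual, and $\lambda$ has at most $n$ parts. In each case $Z_{\lambda^\circ}$ contains a pattern whose rows, from the top down, include the relevant part of
$$
\cdots\succ(k,k,k,-k,-k,-k)\succ(k,k,0,-k,-k)\succ(k,1,-1,-k)\succ(k-1,1,-k).
$$
The last row shown is not self--dual, so $\Theta$ is not a scalar on $Z_{\lambda^\circ}$. This use of branching is taken from \cite{MTL}.
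\end{proof}

The rest of (c) needs a $q$--analogue of the determinants in Section \ref{Desc}. The following lemma expresses the flatness of the braided exterior algebra of $\mathrm{Sym}^2\C^n$, which is known \cite{BZ,Zw}. We include a proof valid for every $q\in(0,1]$.

\begin{lemma}\label{flat}
Let $k=2$ and $d=n(n+1)/2$. The space $W_L$ of functions on $L$ sites that have spin $1$ on every bond has dimension $\binom dL$.
\end{lemma}

\begin{proof}
Let $V$ be the $d$--dimensional space of functions of one site. On two sites, spin $1$ corresponds to $\lambda=(3,1)$. On three sites, $I(\lambda^\circ)=\{1\}$ exactly for $\lambda=(4,1,1)$ and $(3,3,0)$. We have $\Lambda^2S^2=S_{(3,1)}$ and $\Lambda^3S^2=S_{(4,1,1)}\oplus S_{(3,3)}$ as Schur functors \cite[I.8, Example 6]{Mac}. So Lemma \ref{howe} gives $\dim W_2=\binom d2$ and $\dim W_3=\binom d3$.

Write a one--site state as a word $ab$ with $a\leq b$. Order states, and then sequences of states, lexicographically. We claim that the first pair $(\mu,\nu)$ in the support of a nonzero $f\in W_2$ has $\mu<\nu$.

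We may assume that $f$ has fixed content, and after relabelling that class $1$ is the smallest class present. Apply the proof of Lemma \ref{low} to the module $\C f$. The maximal profile has $c_1\geq c_2$ and $c\neq(2,2)$. If $c_1>c_2$, the claim is clear. If $c=(1,1)$, then \eqref{sing} forces the two remaining particles to have different classes and to occur in both orders. The claim follows again.

By dimension, every pair $\mu<\nu$ is the first pair of some element of $W_2$. So the last pairs of the elements of the annihilator $W_2^\perp\subset V^*\otimes V^*$ are exactly those with $\mu\geq\nu$. Consider the quadratic algebra $T(V^*)/(W_2^\perp)$. Its degree $L$ part is dual to $W_L$, and its reduced words are the strictly increasing sequences of states. The reduced words of length three are independent, since there are $\binom d3=\dim W_3$ of them and they span. By the PBW criterion for quadratic algebras \cite[Chapter 4, Theorem 2.1]{PP}, independence in degree three implies that the reduced words form a basis in every degree.
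\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c) for $j=1$ and $2n<L\leq n(n+1)/2$]
By Lemma \ref{flat}, some $Z_{\lambda^\circ}$, where $\lambda$ has at most $n$ parts, contains a line with spin $1$ on every bond. Since $L>2n$, we have $\lambda_1>2k$ and $\lambda_L=0$. By \eqref{pZ}, spin $2$ also occurs in $Z_{\lambda^\circ}$. The orthogonal projection onto the line is therefore a non--scalar endomorphism, and it gives a non--standard local duality.
\end{proof}

\section{The $j\rightarrow\infty$ Limit}\label{TAZ}

We prove Theorem \ref{tazrp} directly.

\subsection{The functions are local dualities}

At the bond $(x,x+1)$, put $\nu=\xi^x$ and $\mu=\eta^{x+1}$. The product in Theorem \ref{tazrp} contains $\sy^\nu\sx^\mu$ at this place. The local duality relation follows from the identity
\begin{equation}\label{bond}
\sum_ar_a(\mu)\,[\sx_a,\sy^\nu]\,\sx^{\mu-e_a}=\sum_br_b(\nu)\,\sy^{\nu-e_b}\,[\sx^\mu,\sy_b],
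\end{equation}
where brackets denote commutators. Write $\sx^\mu$ with increasing indices and $\sy^\nu$ with decreasing indices. The Leibniz rule and \eqref{Trel} give
$$
[\sx^\mu,\sy_b]=\sum_ar_a(\mu)\,\sfc_{ab}\,\sx^{\mu-e_a},\qquad[\sx_a,\sy^\nu]=\sum_br_b(\nu)\,\sy^{\nu-e_b}\,\sfc_{ab}.
$$
So the two sides of \eqref{bond} agree. Conversely, the cases $(|\mu|,|\nu|)=(2,1)$ and $(1,2)$ of \eqref{bond} are the relations \eqref{Trel}.

\subsection{There are no others}

Let $D$ be a local duality. The relation at $(x,x+1)$ has two special cases.
\begin{itemize}
\item[(i)] If $\eta^{x+1}=0$ and $\xi^x\neq0$, then $D(\eta,\xi)$ is a weighted average of the values obtained by moving one $\xi$ particle from $x$ to $x+1$.
\item[(ii)] If $\xi^x=0$ and $\eta^{x+1}$ is a single particle, then moving that particle to $x$ does not change $D$.
\end{itemize}
Call $(\eta,\xi)$ \emph{dilute} if each site holds at most one particle in total. By (i) and (ii), an isolated particle can be moved to an adjacent empty site without changing $D$. So on dilute pairs $D=\Phi(w)$, where $w$ is the word in the letters $\sx_a,\sy_b$ read from left to right. Two adjacent particles of the same process can be merged onto one site, again by (i) and (ii). So $\Phi$ respects the commutativity of the $\sx_a$ and that of the $\sy_b$.

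The formula $D=\Phi(w)$ extends to all pairs, with $w=\prod_x\sx^{\eta^x}\sy^{\xi^x}$. Let $x$ be the rightmost site holding at least two particles. Shift the particles beyond it to the right, so that $x+1$ is empty. Move one particle from $x$ to $x+1$, using (i) if $\xi^x\neq0$ and (ii) otherwise. The word is unchanged up to the commutations, and the number of occupied sites increases, so the formula follows by induction.

The local duality relation now says that $\Phi$ respects \eqref{bond} inside any word. Hence $\Phi$ defines a functional on $\mathcal T$.

\subsection{The dimension}

The Jacobi identity and \eqref{Trel} give, for all indices,
$$
[\sx_a,\sfc_{a'b}]=(\tau-1)\,\sfc_{a\vee a',b}\,\sx_{a\wedge a'},\qquad[\sfc_{ab'},\sy_b]=(\tau-1)\,\sy_{b\wedge b'}\,\sfc_{a,b\vee b'}.
$$
So each $\sx_a$ can be moved to the right and each $\sy_b$ to the left. For $a\leq a'$, take the commutator of $\sx_a\sfc_{a'b'}=\tau\sfc_{a'b'}\sx_a$ with $\sy_b$. This gives
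$$
\tau\,\sfc_{a'b'}\sfc_{ab}=\sfc_{ab}\sfc_{a'b'}+(\tau-1)\,\sfc_{a,b\wedge b'}\,\sfc_{a',b\vee b'} .
$$
It sorts products of the $\sfc_{ab}$ by their first index, and shows that those with equal first index commute. Thus $\mathcal T$ is spanned by ordered monomials $\sy^\beta\sfc^A\sx^\alpha$. For fixed particle numbers, these are indexed by the tables $A$ of Corollary \ref{cor}(a).

For the lower bound, note that $t_{1m}$ is central in $\cA$. In $\cA/(t_{1m}-1)$, put $\sx_a=t_{n+1-a,\,m}$ and $\sy_b=t_{1b}$. Then \eqref{rel} gives
$$
\sfc_{ab}=(1-\tau)(t_{n+1-a,\,b}-\sy_b\sx_a),
$$
and substituting this into \eqref{Trel} and using \eqref{rel} verifies both relations. Since $\tau\neq1$, the resulting homomorphism $\mathcal T\to\cA/(t_{1m}-1)$ is onto. By Proposition \ref{constr}, the target has the basis $\{t^A:A_{1m}=0\}$. For fixed particle numbers, this basis is indexed by the same tables. This completes the proof of Theorem \ref{tazrp}.

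\end{document}
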